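\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\def\reals{\mathbf{R}}
\def\E{\mathbb{E}\,}
\def\P{\mathbb{P}}
\def\T{\mathcal{T}}
\def\1{\mathbf{1}}
\def\EE{\mathcal{E}}
\def\CC{\mathcal{C}}
\def\HH{\mathcal{H}}
\let\wt\widetilde
\let\wh\widehat

\title{Sharp uniqueness criteria for Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the distance between the laws of two Gaussian chaos measures in terms of the difference of their covariances, for arbitrary normalizations. This extends the uniqueness theorem of Junnila and Saksman to unbounded differences and, for the diffuse part, to limits with atoms. We then show that the critical chaos exists as a limit in probability, independently of the approximation, whenever the covariances converge in measure and stay within $h(\log\frac1{|x-y|})$ of the truncated logarithm, where $\int^\infty h(s)s^{-3/2}\,ds<\infty$. No regularity of the covariance is needed, and the integral test is sharp.
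\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Multiplicative chaos, introduced by Kahane \cite{Ka}, gives a meaning to the exponential of a Gaussian field $X$ that is too rough to have point values. See \cite{RV,Po2} for surveys. One chooses pointwise defined approximations $X_n$ of $X$ on a compact metric space $\T$, together with finite measures $\rho_n$, and looks for the limit of
\begin{equation}\label{eq:mun}
 d\mu_n(x):=e^{X_n(x)-\frac12\E X_n(x)^2}\,d\rho_n(x).
\end{equation}

In the main example $\T=[0,1]^d$, and $X$ has the covariance
\begin{equation}\label{eq:log}
 C(x,y)=2d\beta^2\log\frac1{|x-y|}+g(x,y).
\end{equation}
For $\beta<1$ one takes $\rho_n$ to be the Lebesgue measure, and the theory is very complete \cite{Be,Sh}. In particular, Shamov's approximation theorem asks only for uniform integrability and for convergence of the fields and their covariances in measure.

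At the critical value $\beta=1$ a diverging normalization is needed. Fix a smooth, radial, positive definite function $\kappa\colon\reals^d\to[0,1]$ that is supported in the unit ball and has $\kappa(0)=1$. Let $(X^\star_t)_{t\ge0}$ be the Gaussian field with independent increments in $t$ and covariance
\begin{equation}\label{eq:star}
 C^\star_t(x,y)=2d\int_0^t\kappa(e^s(x-y))\,ds,
\end{equation}
and let $X^\star$ be its distribution valued limit. Put $d\mu^\star_t=\sqrt t\,e^{X^\star_t-d\cdot t}\,dx$. By Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV2}, in the form given in \cite[Theorems 1.6 and 1.8]{La}, for every Borel set $A\subset[0,1]^d$ of positive measure
\begin{equation}\label{eq:SH}
 \mu_t^\star(A)\ \text{converges in probability to an a.s.\ positive limit as } t\to\infty.
\end{equation}

The standard way to pass from \eqref{eq:SH} to other approximations is a theorem of Junnila and Saksman \cite[Theorem 1.1]{JS}; see e.g.\ \cite{HKK} for a recent use. Let $\mu_n$ and $\wt\mu_n$ be built from the same $\rho_n$ and from H\"older-regular fields with covariances $C_n$ and $\wt C_n$ on a doubling space. Suppose that
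\begin{gather}
 \sup_{n}\sup_{x,y\in\T}|C_n(x,y)-\wt C_n(x,y)|\le K<\infty,\label{eq:JS1}\\
 \lim_{n\to\infty}\sup_{\dist(x,y)>\delta}|C_n(x,y)-\wt C_n(x,y)|=0\quad\text{for all }\delta>0.\label{eq:JS2}
\end{gather}
Their theorem says that if $\wt\mu_n$ converges in distribution to an almost surely non-atomic measure, then $\mu_n$ has the same limit. They also obtain convergence in probability for linear regularizations of a martingale approximation \cite[Theorem 4.4]{JS}. Junnila, Saksman and Webb \cite{JSW} later constructed the critical chaos when the remainder $g$ in \eqref{eq:log} belongs to $H^{d+\varepsilon}_{loc}$. To our knowledge this is still the most general existence result, see \cite[Section 2.1]{Po2} and \cite{La}. For atomic limits, Bertacco and Hairer \cite{BH} have identified the supercritical chaos of such fields, up to a constant, for a class of convolution approximations.

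In this paper we interpolate between the two fields instead of dominating one by the other. The task is then to estimate how close two points sampled from the chaos are likely to be. Our basic result holds on any compact metric space and for all measurable fields with bounded variance.

\begin{theorem}\label{thm:main}
Assume that $\wt\mu_n$ converges in distribution to a random measure $\wt\mu$, and set
\[
 \Delta_n:=\E\,\frac{\iint\big(e^{8|C_n(x,y)-\wt C_n(x,y)|}-1\big)\,d\wt\mu_n(x)\,d\wt\mu_n(y)}{(1+\wt\mu_n(\T))^2}.
\]
\begin{enumerate}[label={\bf(\roman*)}]
\item For every strictly positive $f\in C(\T)$ we have
\[|\E e^{-\mu_n(f)}-\E e^{-\wt\mu_n(f)}|\le c_f\Delta_n,\]
where $c_f$ depends only on $\min f$ and $\max f$. In particular, $\mu_n\to\wt\mu$ in distribution if $\Delta_n\to0$.
\item If $0\le C_n-\wt C_n\le K$ for all $n$, then $\mu_n\to\wt\mu$ in distribution only if $\Delta_n\to0$.
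\end{enumerate}
\end{theorem}

This contains the theorem of \cite{JS}. Indeed, under \eqref{eq:JS1} and \eqref{eq:JS2} we have
\[\limsup_n\Delta_n\le e^{8K}\,\E\frac{(\wt\mu\otimes\wt\mu)(\{\dist(x,y)\le\delta\})}{(1+\wt\mu(\T))^2}\quad\text{for all }\delta>0,\]
and the right-hand side vanishes with $\delta$ when $\wt\mu$ has no atoms. The next result describes what happens without that hypothesis.

\begin{theorem}\label{thm:atoms}
Assume that $\wt\mu_n$ converges in distribution to a random measure $\wt\mu$.
\begin{enumerate}[label={\bf(\roman*)}]
\item If \eqref{eq:JS1} and \eqref{eq:JS2} hold, then $(\mu_n)$ is tight, and the non-atomic part of every subsequential limit has the same law as the non-atomic part of $\wt\mu$.
\item If $\wt\mu$ has an atom with positive probability, then there are fields $X_n$ that satisfy \eqref{eq:JS1} and \eqref{eq:JS2}, but for which $\mu_n$ does not converge in distribution to $\wt\mu$.
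\end{enumerate}
\end{theorem}

For the critical chaos we determine the optimal replacement of \eqref{eq:JS1}. At the same time we weaken \eqref{eq:JS2} to convergence in measure, and we dispense with the convergent comparison sequence. Write
\[\ell(x,y):=\log^+\frac1{|x-y|}\qquad\text{and}\qquad\ell_t:=\min(t,\ell).\]

\begin{theorem}\label{thm:critical}
Let $h\colon[0,\infty)\to[0,\infty)$ be non-decreasing with
\begin{equation}\label{eq:test}
 \int_1^\infty h(s)\,s^{-3/2}\,ds<\infty.
\end{equation}
Let $1\le t_n\to\infty$, and let $X_n$ be fields on $\T=[0,1]^d$ whose covariances converge in Lebesgue measure to a kernel $C$ and satisfy
\begin{equation}\label{eq:envelope}
 |C_n-2d\,\ell_{t_n}|\le h(\ell_{t_n})\quad\text{on }\T\times\T.
\end{equation}
Define $\mu_n$ by \eqref{eq:mun} with $d\rho_n=\sqrt{t_n}\,dx$.
\begin{enumerate}[label={\bf(\roman*)}]
\item The measures $\mu_n$ converge in distribution to an almost surely non-atomic measure $\mu$, whose law depends only on $C$.
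\item Assume also that the $X_n$ are jointly Gaussian, and that $\int X_n\varphi\,dx$ converges in probability to a limit $X(\varphi)$ for every $\varphi\in C_c^\infty((0,1)^d)$. Then $\mu_n(f)\to\mu(f)$ in $L^p(\Omega)$ for all $f\in C(\T)$ and $0<p<1$. The limit has full support almost surely, and it is a function of $X$ that does not depend on the approximating sequence.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:conv}
Let $X$ be a Gaussian field in a neighbourhood of $[0,1]^d$ with covariance \eqref{eq:log}, where $\beta=1$ and $g$ is measurable with $|g|\le h(\ell)$ for some $h$ as in Theorem~\ref{thm:critical}. Let $\phi$ be bounded and compactly supported with $\int\phi=1$, and put $X_\varepsilon=\varepsilon^{-d}\phi(\cdot/\varepsilon)*X$. Then
\[\sqrt{\log(1/\varepsilon)}\,e^{X_\varepsilon-\frac12\E X_\varepsilon^2}\,dx\]
converges on $[0,1]^d$ in probability to a non-trivial measure that does not depend on $\phi$.
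\end{corollary}

Thus the critical chaos exists for every continuous or bounded $g$, and also when $|g|\lesssim1+\ell^{\,\theta}$ with $\theta<1/2$. Other domains are handled by covering them with cubes. The test \eqref{eq:test} cannot be improved, even for approximations of $X^\star$.

\begin{theorem}\label{thm:sharp}
Let $h\ge0$ be non-decreasing and suppose that \eqref{eq:test} fails. Then there are $t_n\to\infty$ and jointly Gaussian fields $X_n$, converging to $X^\star$ in the sense of Theorem~\ref{thm:critical}(ii), such that
\[0\le C_n-C^\star_{t_n}\le h(\ell_{t_n})\,\1_{\{|x-y|<e^{-n}\}},\]
but $\sqrt{t_n}\,e^{X_n-\frac12\E X_n^2}\,dx$ tends to the zero measure in probability.
\end{theorem}

Section~\ref{sec:notation} collects the tools. Theorems~\ref{thm:main} and~\ref{thm:atoms} are proved in Section~\ref{sec:comparison}, where we also remove the martingale assumption from the passage to convergence in probability. Section~\ref{sec:aux} contains the key estimate at criticality, which rests on the log-concavity of the Laplace functional. Theorem~\ref{thm:critical} is proved in Section~\ref{sec:critical} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

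\section{Notation and basic definitions}\label{sec:notation}

\noindent A \emph{field} on $\T$ is a jointly measurable centered Gaussian process with bounded variance. Its \emph{chaos} with respect to a finite measure $\rho$ is $e^{X-\frac12\E X^2}\rho$. We write $\mu(f)=\int f\,d\mu$, and $\mu^c$ denotes the non-atomic part of $\mu$. Measures carry the weak$^*$ topology. A sequence of random measures is tight if its total masses are, and $\mu_n\to\mu$ in distribution if and only if $\E e^{-\mu_n(f)}\to\E e^{-\mu(f)}$ for all strictly positive $f\in C(\T)$.

For a centered Gaussian variable $G$ put $\EE(G)=e^{G-\frac12\E G^2}$. If $G$ and $X$ are jointly Gaussian, the Cameron--Martin formula says that under $\EE(G)\,d\P$ the field $X$ has the law of $X+\E[GX(\cdot)]$.

The following formula underlies Kahane's convexity inequality \cite{Ka}.

\begin{lemma}\label{lem:interp}
Let $C^0$ and $C^1$ be covariances of fields and put $D=C^1-C^0$. Let $\mu^s$ be the chaos, with respect to $\rho$, of a field with covariance $C^0+sD$, $0\le s\le1$. Let $\Phi(\mu)$ be a smooth function, with derivatives of polynomial growth, of finitely many integrals $\mu(f)$ and $\iint R\,d\mu\,d\mu$ of bounded functions. Then
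\[
 \frac{d}{ds}\E\Phi(\mu^s)=\frac12\,\E\iint D(x,y)\,\Phi''(\mu^s)(x,y)\,d\mu^s(x)\,d\mu^s(y),
\]
where $\Phi''$ is the second variational derivative.
\end{lemma}

\begin{proof}
For finitely supported $\rho$ this is Gaussian integration by parts, applied to $\sqrt{1-s}\,X^0+\sqrt s\,X^1$ with $X^0,X^1$ independent. In general, replace $\rho$ by $\rho(\T)$ times the empirical measure of $m$ independent samples from $\rho/\rho(\T)$. As $m\to\infty$, all the integrals involved converge in every $L^p$ with $p<\infty$. Hence the integrated form of the identity passes to the limit.
\end{proof}

In particular we have \emph{Kahane's inequality}: if $C^0\le C^1$ pointwise and $u\ge0$ is integrable, then
\[\E e^{-\mu^0(u)}\le\E e^{-\mu^1(u)}\quad\text{and}\quad\E\min(1,\mu^1(u))\le\E\min(1,\mu^0(u)).\]

\begin{lemma}\label{lem:prekopa}
Let $\mu$ be the chaos of a field, and let $v\ge0$ and $w$ be bounded. Then $s\mapsto\log\E e^{-\mu(ve^{sw})}$ is concave.
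\end{lemma}

\begin{proof}
By the same sampling argument we may assume that $\rho$ is finitely supported. The expectation is then a constant times
\[\int_{\reals^m}\exp\Big(-\sum_ip_ie^{sw_i+e_i\cdot z}-\frac{|z|^2}2\Big)\,dz\]
with $p_i\ge0$ and $e_i\in\reals^m$. The integrand is log-concave in $(s,z)$. By Pr\'ekopa's theorem \cite{Pr}, marginals of log-concave functions are log-concave.
\end{proof}

Lastly, let $(B_i)$ be a random walk with standard Gaussian steps and $B_0=0$. Let $\chi$ be a positive increasing sequence. Pemantle and Peres \cite[Theorem 3.2]{PP} proved that each of the following two statements is equivalent to $\sum_i\chi(i)i^{-3/2}<\infty$:
\begin{gather}
 \inf_{N\ge i_0}\sqrt N\,\P[B_i\le-\chi(i)\text{ for }i_0\le i\le N]>0\quad\text{for some }i_0,\label{eq:PP1}\\
 \sup_{N\ge1}\sqrt N\,\P[B_i\le\chi(i)\text{ for }1\le i\le N]<\infty.\label{eq:PP2}
\end{gather}
We use this in the following form, where $i$ runs over $1\le i\le N$.

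\begin{lemma}\label{lem:rw}
Let $\chi\ge0$ be non-decreasing. If $\sum_i\chi(i)i^{-3/2}<\infty$, then there is $c$ such that for all $N,q\ge0$
\[
 \P[B_i\le q+\chi(i)\ \forall i]\le\frac{c(1+q)}{\sqrt{N+1}},\qquad \P[B_i\le-\chi(i)\ \forall i]\ge\frac1{c\sqrt{N+1}}.
\]
If the series diverges, there is a sequence $N\to\infty$ along which $\sqrt N\,\P[B_i\le q-\chi(i)\ \forall i]\to0$ for every $q$.
\end{lemma}

\begin{proof}
After adding a bounded sequence we may assume that $\chi$ is positive and increasing. All the events below are decreasing in the steps, so they are positively correlated by Harris' inequality. Thus the lower bound follows from \eqref{eq:PP1}.

For the upper bound let $m=\lceil q^2\rceil+1$. The event $\{B_i\le0\text{ for }i\le m,\ B_m\le-q\}$ has probability at least a constant times $m^{-1/2}$. If it occurs, and the next $N$ steps satisfy the event in the lemma, then $B_i\le\chi(i)$ for all $i\le m+N$. Now apply \eqref{eq:PP2}.

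In the divergent case \eqref{eq:PP1} fails with $i_0=1$ for $\chi'(i)=\chi(\max(i-1,1))$. It remains to note that
\[\P[B_i\le-\chi'(i)\text{ for }1\le i\le N+1]\ge\P[B_1\le-|q|-\chi(1)]\,\P[B_i\le q-\chi(i)\ \forall i].\qedhere\]
\end{proof}

\section{Comparison and uniqueness: Proof of Theorems~\ref{thm:main} and~\ref{thm:atoms}}\label{sec:comparison}

\noindent The idea is to let the exponent in $\Delta_n$ decrease from $8$ to $0$ along the interpolation. This pays for the change of the measure. Replica computations of this kind are familiar from spin glasses \cite{GT,Ta}.

Put $D=D_n=C_n-\wt C_n$, and let $\mu^s=\mu_n^s$ be the chaos with covariance $\wt C_n+sD_n$. Add a point $\partial$ to $\T$, and let $\langle\cdot\rangle_s$ denote the average over independent samples $x_1,x_2,\dots$ from the probability measure $(\delta_\partial+\mu^s)/(1+\mu^s(\T))$. For a bounded symmetric kernel $R$ write $R_{ij}=R(x_i,x_j)$, with the value $0$ if either point is $\partial$. Lemma~\ref{lem:interp}, applied to $\Phi(\mu)=(1+\mu(\T))^{-2}\iint R\,d\mu\,d\mu$, gives
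\begin{equation}\label{eq:replica}
 \frac d{ds}\E\langle R_{12}\rangle_s=\E\big\langle R_{12}\,(D_{12}-2D_{13}-2D_{23}+3D_{34})\big\rangle_s.
\end{equation}

We let $\wh\mu_n$ denote $\mu_n^s$ with $s$ chosen uniformly from $[0,1]$, independently of the fields. If $|D_n|\le K$, then Lemma~\ref{lem:interp} gives $|\frac d{ds}\E\Phi(\mu^s)|\le K\,\E\Phi(\mu^s)$ for $\Phi(\mu)=\lambda\mu(\T)/(1+\lambda\mu(\T))$. Gronwall's lemma and the limit $\lambda\to0$ show that in this case
\begin{equation}\label{eq:tight}
 (\mu_n)\text{ and }(\wh\mu_n)\text{ inherit the tightness of }(\wt\mu_n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $\theta\ge0$ be an increasing function and let $(a,a')$ be an exchangeable pair of bounded non-negative variables. From $(\theta(a)-\theta(a'))(a-a')\ge0$ we get $\E[\theta(a)a']\le\E[\theta(a)a]$. The pairs $(|D_{12}|,|D_{ij}|)$, $i\ne j$, are exchangeable under $\E\langle\cdot\rangle_s$. Put $\lambda=8(1-s)$ and $U(s)=\E\langle e^{\lambda|D_{12}|}-1\rangle_s$. By \eqref{eq:replica},
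\[
 U'(s)\le-8\,\E\big\langle|D_{12}|e^{\lambda|D_{12}|}\big\rangle_s+8\,\E\big\langle(e^{\lambda|D_{12}|}-1)|D_{12}|\big\rangle_s=-8\,\E\langle|D_{12}|\rangle_s.
\]
Since $U(0)=\Delta_n$ and $U(1)=0$, we obtain $\int_0^1\E\langle|D_{12}|\rangle_s\,ds\le\Delta_n/8$. On the other hand, Lemma~\ref{lem:interp} gives
\begin{equation}\label{eq:laplace}
 \E e^{-\mu_n(f)}-\E e^{-\wt\mu_n(f)}=\frac12\int_0^1\E\Big[e^{-\mu^s(f)}\iint D(x,y)f(x)f(y)\,d\mu^s\,d\mu^s\Big]\,ds.
\end{equation}
The claim follows with $c_f=\frac1{16}(\max f)^2\sup_{z\ge0}(1+z)^2e^{-z\min f}$.

(ii) Assume that $\mu_n\to\wt\mu$. By \eqref{eq:laplace} with $f=1$ and by \eqref{eq:tight}, $\iint D_n\,d\wh\mu_n\,d\wh\mu_n\to0$ in probability. Hence $\int_0^1\E\langle D_{12}\rangle_s\,ds\to0$. Formula \eqref{eq:replica} with $R=D$ and Gronwall's lemma give $\E\langle D_{12}\rangle_0\le e^{8K}\E\langle D_{12}\rangle_s$ for all $s$. Finally, $\Delta_n\le8e^{8K}\E\langle D_{12}\rangle_0\to0$.
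\end{proof}

\begin{remark}
We do not know the best constant that can replace $8$, but it is at least $1/2$. Let $\rho_n$ be the Lebesgue measure on $[0,1]$ and $\wt X_n=0$. Let $X_n$ take independent values of variance $\gamma\log n$ on $n$ equal intervals, where $\gamma>2$. Then $\E\mu_n(\T)^p\le n^{(1-p)(1-\gamma p/2)}\to0$ for $2/\gamma<p<1$, although $\iint(e^{\lambda D_n}-1)\,dx\,dy\to0$ for all $\lambda<1/\gamma$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}]
(i) By \eqref{eq:tight} we may pass to a subsequence along which $\mu_n\to\mu$ and $\wh\mu_n\to\wh\mu$ in distribution. Consider a finite Borel partition of $\T$ whose cells $Q$ have boundaries that are a.s.\ null for $\mu$, $\wt\mu$ and $\wh\mu$. Such partitions exist with arbitrarily small mesh. Fix a positive $f\in C(\T)$ and $0<\eta<1$, and put
\[\theta(a)=\eta(1-e^{-a/\eta}),\qquad S(\nu)=\sum_Q\theta(\nu(f\1_Q)).\]
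Write $a_Q=\wh\mu_n(f\1_Q)$ and $I_{QQ'}=\iint_{Q\times Q'}D_n(x,y)f(x)f(y)\,d\wh\mu_n\,d\wh\mu_n$. By Lemma~\ref{lem:interp},
\begin{multline*}
 \E e^{-S(\mu_n)}-\E e^{-S(\wt\mu_n)}\\=\frac12\E\Big[e^{-S(\wh\mu_n)}\Big(\sum_{Q,Q'}\theta'(a_Q)\theta'(a_{Q'})I_{QQ'}-\sum_Q\theta''(a_Q)I_{QQ}\Big)\Big].
\end{multline*}
Since $|I_{QQ'}|\le Ka_Qa_{Q'}$, every term is bounded uniformly in $n$. If $Q\ne Q'$, then $\overline Q\times\overline{Q'}$ meets the diagonal in a null set of $\wh\mu\otimes\wh\mu$. Hence $I_{QQ'}\to0$ in probability by \eqref{eq:JS1} and \eqref{eq:JS2}. Put $\zeta(a)=\eta^{-1}a^2e^{-a/\eta}$, so that $a^2(\theta'(a)^2+|\theta''(a)|)\le2\zeta(a)$. Letting $n\to\infty$ yields
\begin{equation}\label{eq:diffuse}
 |\E e^{-S(\mu)}-\E e^{-S(\wt\mu)}|\le K\,\E\Big[e^{-S(\wh\mu)}\sum_Q\zeta(\wh\mu(f\1_Q))\Big].
\end{equation}
As $\zeta\le\theta$, the variable on the right is at most $Se^{-S}\le1$.

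Now let the mesh tend to $0$. We have $\theta'(0)=1$ and $\zeta'(0)=0$, and eventually the cells that contain no large atom all have small mass. Thus for every finite measure $\nu$
\[
 S(\nu)\to\nu^c(f)+\sum_x\theta(f(x)\nu\{x\}),\qquad\sum_Q\zeta(\nu(f\1_Q))\to\sum_x\zeta(f(x)\nu\{x\}).
\]
Both sums over the atoms vanish as $\eta\to0$, because $\zeta(a)\le\theta(a)\le\min(a,\eta)$. By bounded convergence, \eqref{eq:diffuse} gives $\E e^{-\mu^c(f)}=\E e^{-\wt\mu^c(f)}$.

(ii) We use the auxiliary field of \cite[Lemma 3.5]{JS}. Let $(p_i)$ be a finite continuous partition of unity with supports of diameter at most $\delta$. Put $Z_\delta=\sum_iG_i\sqrt{p_i}$, where the $G_i$ are new independent standard Gaussians. The covariance of $Z_\delta$ is continuous with values in $[0,1]$. It equals $1$ on the diagonal and vanishes at distances above $\delta$. For $X_n=\wt X_n+Z_\delta$ we get
\[\lim_n\Delta_n\ge\E\Big[(1+\wt\mu(\T))^{-2}\sum_x\wt\mu\{x\}^2\Big]>0,\]
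and this bound does not depend on $\delta$. If $\delta_n\to0$ slowly enough, then $X_n=\wt X_n+Z_{\delta_n}$ satisfies \eqref{eq:JS1} and \eqref{eq:JS2}, while $\Delta_n\not\to0$. Apply Theorem~\ref{thm:main}(ii).
\end{proof}

The next observation lifts Theorem~\ref{thm:main} to convergence in probability. Here and in Section~\ref{sec:critical} we follow Shamov \cite{Sh} in identifying a chaos through Cameron--Martin shifts.

\begin{proposition}\label{prop:prob}
Let all the fields $X_n,\wt X_n$ take values in one Gaussian Hilbert space $\HH$. Assume that for each $G$ in a dense subspace of $\HH$ the functions $\E[GX_n(\cdot)]$ and $\E[G\wt X_n(\cdot)]$ converge uniformly to the same $\gamma_G\in C(\T)$. If $\wt\mu_n\to\wt\mu$ in probability and $\mu_n\to\wt\mu$ in distribution, then $\mu_n\to\wt\mu$ in probability.
\end{proposition}

\begin{proof}
Let $f\in C(\T)$ be positive. By the Cameron--Martin formula, both $\E[\EE(G)e^{-\mu_n(f)}]$ and $\E[\EE(G)e^{-\wt\mu_n(f)}]$ tend to $\E e^{-\wt\mu(fe^{\gamma_G})}$. The variables $\EE(G)$ are total in $L^2(\sigma(\HH))$, so $e^{-\mu_n(f)}\to e^{-\wt\mu(f)}$ weakly in $L^2$. The norms converge as well, and hence the convergence is strong.
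\end{proof}

\section{Auxiliary results for critical fields}\label{sec:aux}

\noindent From now on $\T=[0,1]^d$. The aim of this section is Proposition~\ref{prop:overlap}, which bounds the right-hand side of \eqref{eq:laplace} uniformly over all critical fields.

\begin{definition}
A function $\psi\colon[0,\infty)\to[0,\infty)$ is \emph{admissible} if it is concave and satisfies \eqref{eq:test}.
\end{definition}

Admissible functions are non-decreasing, subadditive and $o(\sqrt s)$. Every non-decreasing $h$ that satisfies \eqref{eq:test} has an admissible majorant, namely $s\int_s^\infty h(r)r^{-2}\,dr$. If we first multiply $h$ by a factor that increases slowly to infinity, we get an admissible $\psi$ with $h=o(\psi)$.

In this section $h$ is admissible. For $t\ge1$ let $\CC_t$ be the convex set of covariances of fields on $\T$ with
\[|C-K_0-2d\,\ell_t|\le h(\ell_t).\]
The constant $K_0=K_0(d,h)$ is chosen below. For $C\in\CC_t$ we let $\mu$ be its chaos with respect to $\sqrt t\,dx$. Constants $c$ never depend on $t$, on $C$ or on the point $x$.

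We compare $\mu$ with lognormal cascades, as in \cite{Ka,DRSV1}, and use the customary barrier argument for branching random walks, see e.g.\ \cite{AS}. Put $b=3^d$ and $\sigma^2=2\log b$. Given a cube $Q_0$, let $Q_k(y)$ be its triadic subcube of generation $k$ that contains $y$. Given integers $0\le k_1\le\dots\le k_N$ and independent $N(0,\sigma^2)$ variables $\xi_{i,Q}$, define
\[
 Y_m(y)=\sum_{i=1}^m\xi_{i,Q_{k_i}(y)},\qquad d\nu=b^{-N}e^{Y_N(y)}\,dy.
\]
Thus $\nu$ is the chaos of $Y_N$. We call it the \emph{cascade} with layers at the generations $k_1,\dots,k_N$.

\begin{lemma}\label{lem:cascade}
For $u\ge0$ and $q\ge0$ we have
\begin{equation}\label{eq:cascade}
 \E\min(1,\nu(u))\le e^{-q}+\|u\|_1\,\P[\sigma B_i\le q+(k_i-i)\log b\text{ for }1\le i\le N].
\end{equation}
If $k_i\le i+h(i)+1$ for all $i$, then $\E\min(1,\sqrt{N+1}\,\nu(u))\le c_p\|u\|_1^p$ for $0<p<1$.
\end{lemma}

\begin{proof}
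The averages of $b^{-i}e^{Y_i}$ over $Q_0$ form a martingale with mean one, and they dominate $b^{-i-k_i}e^{Y_i(y)}$ for every $y$. By Doob's inequality, outside an event of probability $e^{-q}$ we have $Y_i(y)\le q+(i+k_i)\log b$ for all $i$ and $y$. Under $\EE(Y_N(y))\,d\P$ the sequence $Y_i(y)$ has the law of $\sigma B_i+2i\log b$. This proves \eqref{eq:cascade}.

By Lemma~\ref{lem:rw}, the second expectation in the statement is at most $e^{-q}+c(1+q)\|u\|_1$. We may assume that $0<\|u\|_1\le1$, and we take $q=\log(1/\|u\|_1)$.
\end{proof}

We now fix a reference cascade. Given $x\in\T$, take $Q_0=x+[-\frac32,\frac32)^d$. Then $Q_0\supset\T$, and $x$ is the center of every $Q_j(x)$. Let
\[
 k_i=i+\lceil h(i)\rceil,\qquad m(j)=\#\{i\ge1:k_i\le j\},\qquad J=\lfloor t/\log3\rfloor,\qquad N=m(J).
\]
Since $k_{m(j)+1}>j$, we have
\begin{equation}\label{eq:mj}
 0\le j-m(j)\le h(m(j)+1)+1,\qquad j+1\le c\,(m(j)+1).
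\end{equation}
In particular $N+1$ is comparable to $t$.

Suppose that $y,z\in\T$ share exactly $m\ge1$ layers. Then $\ell_t(y,z)\ge(m+h(m))\log3-c$. The function $2ds-h(s)$ is increasing up to an additive constant, and $h((m+h(m))\log3)\le2h(m)+c$. As $\sigma^2=2d\log3>2$, it follows that
\[2d\,\ell_t(y,z)-h(\ell_t(y,z))\ge\sigma^2m-c.\]
This also holds for $m=0$. Taking $K_0$ to be this constant $c$, we obtain
\begin{equation}\label{eq:dominate}
 C(y,z)\ge\E[Y_N(y)Y_N(z)]\quad\text{for all }C\in\CC_t\text{ and }y,z\in\T.
\end{equation}

For bounded $u\ge0$ define
\[\alpha_u(x):=\sqrt t\,u(x)\,\E e^{-\mu(ue^{C(x,\cdot)})}.\]
By the Cameron--Martin formula, $\alpha_u$ is the density of the measure $A\mapsto\E[e^{-\mu(u)}\mu(u\1_A)]$.

\begin{lemma}\label{lem:upper}
Let $C\in\CC_t$ and $u\ge0$. Then $\E\min(1,\mu(u))\le c_p\|u\|_1^p$ for $0<p<1$. If $u$ is bounded, then $\|\alpha_u\|_4$ is at most a constant that depends only on $d$, $h$ and $\|u\|_\infty$.
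\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:dominate}, Kahane's inequality and Lemma~\ref{lem:cascade}. It gives $\int_A\alpha_u\le\E\min(1,\mu(u\1_A))\le c|A|^{7/8}$, whence $|\{\alpha_u>z\}|\le cz^{-8}$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\psi$ be admissible, $C\in\CC_t$ and $x\in\T$. For bounded $v\ge0$ put $\Lambda=\int_\T v(y)e^{(d\cdot\ell_t-\psi(\ell_t))(x,y)}\,dy$. Then
\[\sqrt t\,\E e^{-\mu(ve^{C(x,\cdot)})}\ge c^{-1}e^{-c\Lambda},\]
where $c$ depends only on $d$, $h$ and $\psi$.
\end{lemma}

\begin{proof}
Put $u=ve^{C(x,\cdot)}\1_\T$. By \eqref{eq:dominate} and Kahane's inequality, it is enough to show that $\sqrt t\,\nu(u)\le c\Lambda$ with probability at least $1/(c\sqrt t)$.

Let $A_j=Q_j(x)\setminus Q_{j+1}(x)$ for $j<J$, and $A_J=Q_J(x)$. On $A_j$ we have $\ell_t(x,\cdot)\le(j+1)\log3$. Therefore
\begin{equation}\label{eq:shell}
 \|u\1_{A_j}\|_1\le c\Lambda\,b^je^{2\psi(j)+2h(j)}.
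\end{equation}
Write $\sigma B_i=Y_i(x)$. The points of $A_j$ share exactly the first $m(j)$ layers with $x$, so
\[\nu(u)=\sum_{j=0}^Je^{\sigma B_{m(j)}}\,b^{-m(j)}M_j,\]
where the family $(M_j)$ is independent of $(B_i)$. Here $M_j$ is the integral of $u\1_{A_j}$ against a cascade on $Q_j(x)$ with $N-m(j)$ layers, at the relative generations $k_{m(j)+i}-j$. These are at most $i+h(i)+1$, because $h$ is subadditive and $j\ge m(j)+h(m(j))$ when $m(j)\ge1$. Lemma~\ref{lem:cascade} gives
\[\P\big[\sqrt{N-m(j)+1}\,M_j>z\|u\1_{A_j}\|_1\big]\le cz^{-1/2}.\]
Take $z$ to be a large multiple of $(j+1)^4$, and note that $t\le c(j+1)(N-m(j)+1)$. With probability at least $1/2$ we then have $\sqrt t\,M_j\le c(j+1)^5\|u\1_{A_j}\|_1$ for all $j$. On this event \eqref{eq:mj} and \eqref{eq:shell} yield
\[
 \sqrt t\,\nu(u)\le c\Lambda\sum_{j=0}^J\frac{e^{\sigma B_{m(j)}+\chi(m(j))}}{(j+1)^2},\qquad\chi(m):=c\big(h(m)+\psi(m)+\log(2+m)\big).
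\]
The sum is bounded by a constant on the independent event $\{\sigma B_i\le-\chi(i)\text{ for }1\le i\le N\}$. By Lemma~\ref{lem:rw} this event has probability at least $1/(c\sqrt t)$.
\end{proof}

The two lemmas give only the order of magnitude of a Laplace transform. Log-concavity converts them into a bound on its derivative.

\begin{proposition}\label{prop:overlap}
Let $\psi$ be admissible and let $f\in C(\T)$ be strictly positive. There is $c=c(d,h,\psi,f)$ such that for all $C\in\CC_t$ and all bounded $w\ge0$ on $\T\times\T$
\[
 \E\Big[e^{-\mu(f)}\iint w\,d\mu\,d\mu\Big]\le c\,(1+\|\Lambda\|_2),\qquad\Lambda(x):=\int_\T e^{(w+d\cdot\ell_t-\psi(\ell_t))(x,y)}\,dy.
\]
\end{proposition}

\begin{proof}
Put $a(x,s)=\sqrt t\,\E\exp\big(-\mu(fe^{C(x,\cdot)+sw(x,\cdot)})\big)$. By the Cameron--Martin formula,
\[\E\Big[e^{-\mu(f)}\iint w(x,y)f(x)f(y)\,d\mu\,d\mu\Big]=-\int_\T f(x)\,\partial_sa(x,0)\,dx.\]
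Lemma~\ref{lem:prekopa}, followed by Lemma~\ref{lem:lower} with $v=fe^{w(x,\cdot)}$, gives
\[-\partial_sa(x,0)\le a(x,0)\log\frac{a(x,0)}{a(x,1)}\le a(x,0)\big(\log a(x,0)+c+c\Lambda(x)\big).\]
Finally, $a(\cdot,0)=\alpha_f/f$ is bounded in $L^4$ by Lemma~\ref{lem:upper}. Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{The critical chaos (Proof of Theorem~\ref{thm:critical})}\label{sec:critical}

\noindent The plan is as follows.
\begin{enumerate}
\item Lemma~\ref{lem:compare} shows that covariances which are close in measure give chaos measures that are close in law.
\item In Lemma~\ref{lem:law} we replace the fine scales of $X_n$ by those of $X^\star$, and deduce convergence in distribution from \eqref{eq:SH}.
\item Lemmas~\ref{lem:chaos} and~\ref{lem:factor} show that, given $X$, the limit is independent on disjoint sets. As it has no atoms, it must be a function of $X$.
\end{enumerate}

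We begin with a reduction. Since $\kappa$ is smooth, $|C^\star_t-2d\,\ell_t|\le c_\star$ for a constant $c_\star$. Call the function in the theorem $h_0$, and let $h$ be an admissible majorant of $h_0+2c_\star$. Add the constant field $\sqrt{K_0}\,G$ to each $X_n$, where $G$ is an independent standard Gaussian. Then $C_n\in\CC_{t_n}$.

It is enough to prove the theorem for the new fields, since the measures are only multiplied by the independent factor $\EE(\sqrt{K_0}\,G)$. For (i), tightness is unaffected, and the law of $\log\mu(f)$ is determined by its convolution with a Gaussian; compare \cite[Lemma 4.2]{JS}. For (ii), one divides by the factor. The resulting limit is a function both of $(X,G)$ and of the original fields. These are independent of $G$, so the limit is a function of the original $X$.

\begin{lemma}\label{lem:compare}
Let $C_n,C_n'\in\CC_{t_n}$, and assume that $C_n-C_n'\to0$ in Lebesgue measure. Then their chaos measures satisfy $\E e^{-\mu_n(f)}-\E e^{-\mu_n'(f)}\to0$ for all strictly positive $f\in C(\T)$.
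\end{lemma}

\begin{proof}
Choose an admissible $\psi\ge4\log(2+s)$ with $h=o(\psi)$. Integration in polar coordinates gives
\begin{equation}\label{eq:polar}
 \sup_{t\ge1}\,\sup_{x\in\T}\int_\T e^{(d\cdot\ell_t-\frac12\psi(\ell_t))(x,y)}\,dy\le c.
\end{equation}
Fix $\lambda\ge1$, and let $\Lambda_n$ be the function in Proposition~\ref{prop:overlap} for $w_n=\lambda|C_n-C'_n|$. Note that $w_n\le2\lambda h(\ell_{t_n})$. Choose $r$ so that $2\lambda h\le\psi/2$ on $[r,\infty)$. By \eqref{eq:polar}, the region $\ell_{t_n}>r$ contributes at most $c$ to $\Lambda_n$. On the remaining region $w_n$ is uniformly bounded and tends to $0$ in measure. Hence $\limsup_n\|\Lambda_n\|_2\le2c$, where $c$ does not depend on $\lambda$.

All the interpolating covariances lie in $\CC_{t_n}$. Thus \eqref{eq:laplace} and Proposition~\ref{prop:overlap} give
\[\limsup_n|\E e^{-\mu_n(f)}-\E e^{-\mu'_n(f)}|\le c'/\lambda,\]
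with $c'$ independent of $\lambda$. Let $\lambda\to\infty$.
\end{proof}

\begin{lemma}\label{lem:law}
Part (i) of Theorem~\ref{thm:critical} holds.
\end{lemma}

\begin{proof}
Take $(X^\star_t)$ independent of the $X_k$. For $t_n\ge t_k$ let $\mu_{k,n}$ be the chaos of $X_k+X^\star_{t_n}-X^\star_{t_k}$ with respect to $\sqrt{t_n}\,dx$. By our choice of $h$, the covariance of this field lies in $\CC_{t_n}$. It equals $C_k$ when $|x-y|\ge e^{-t_k}$, so its difference from $C_n$ tends to $0$ in measure as $k,n\to\infty$. Lemma~\ref{lem:compare}, applied along arbitrary sequences of pairs $(k,n)$, shows that
\begin{equation}\label{eq:cauchy}
 \lim_{k\to\infty}\limsup_{n\to\infty}|\E e^{-\mu_n(f)}-\E e^{-\mu_{k,n}(f)}|=0.
\end{equation}
Lemma~\ref{lem:upper}, applied to $C^\star_t+K_0$, shows that $\mu^\star_t(u)\to0$ in probability as $\|u\|_1\to0$, uniformly in $t\ge1$. Together with \eqref{eq:SH}, this implies that $\mu^\star_t(u)$ converges in probability for every $u\in L^1$. Since $X^\star_{t_k}$ is continuous, the same holds for $\mu^\star_t(u/\EE(X^\star_{t_k}))$. Conditioning on $X_k$ and taking $u=f\EE(X_k)$, we find that $\mu_{k,n}(f)$ converges in probability as $n\to\infty$.

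By \eqref{eq:cauchy}, $\E e^{-\mu_n(f)}$ converges. The sequence $(\mu_n)$ is tight by Lemma~\ref{lem:upper}, so it converges in distribution to some $\mu$. Interlacing two approximating sequences shows that the law of $\mu$ depends only on $C$.

Finally, apply Proposition~\ref{prop:overlap} with $w=\log(2+\ell_{t_n})$, using \eqref{eq:polar}. Fatou's lemma gives
\[\E\Big[e^{-\mu(\T)}\iint\log(2+\ell)\,d\mu\,d\mu\Big]<\infty,\]
so $\mu$ has no atoms.
\end{proof}

We turn to part (ii). Since $|C_n|\le c(1+\ell)$, we have $C_n\to C$ in $L^p(\T\times\T)$ for all $p<\infty$. Hence $X_n(\varphi):=\int X_n\varphi\,dx\to X(\varphi)$ in $L^2(\Omega)$ for all $\varphi\in L^2(\T)$, and $X$ has covariance $C$. The functions $C_n\varphi=\int C_n(\cdot,y)\varphi(y)\,dy$ are uniformly bounded and converge to $C\varphi$ in $L^2$.

By Lemmas~\ref{lem:upper} and~\ref{lem:law}, the limit $L(u):=\lim_n\E e^{-\mu_n(u)}$ exists for every $0\le u\in L^1$, and it depends only on $C$ and $u$. Moreover, $\E e^{-\mu_n(u_n)}\to L(u)$ whenever $0\le u_n\to u$ in $L^1$. For bounded $u\ge0$ the Cameron--Martin formula now gives
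\[\lim_n\E[\EE(X(\varphi))e^{-\mu_n(u)}]=\lim_n\E[\EE(X_n(\varphi))e^{-\mu_n(u)}]=L(ue^{C\varphi}).\]
The variables $\EE(X(\varphi))$ are total in $L^2(\sigma(X))$. Thus $\E[e^{-\mu_n(u)}\mid X]$ converges weakly in $L^2$ to a variable $F_u=F_u(X)$, which is characterized by
\begin{equation}\label{eq:Fu}
 \E[\EE(X(\varphi))F_u]=L(ue^{C\varphi})\quad\text{for all }\varphi\in L^2(\T).
\end{equation}

Let $\HH$ be the Gaussian Hilbert space spanned by the fields $X_n$, and let $\Pi_j$ be the projection onto its $j$th Wiener chaos.

\begin{lemma}\label{lem:chaos}
For bounded $u\ge0$ and every $j$ we have $\Pi_je^{-\mu_n(u)}\to\Pi_jF_u$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
We may assume that $j\ge1$. Write $C=\sum_i\lambda_i\varphi_i\otimes\varphi_i$ with $\lambda_i>0$ and $\varphi_i$ orthonormal. The variables $G_i=X(\varphi_i)/\sqrt{\lambda_i}$ are orthonormal and generate $\sigma(X)$. Let $P_k$ be the projection of $\HH$ onto the span of $G_1,\dots,G_k$. The covariance of $(I-P_k)X_n$ is
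\[R_{k,n}(x,y)=C_n(x,y)-\sum_{i\le k}\E[G_iX_n(x)]\,\E[G_iX_n(y)].\]
For $Z\in\HH$ we have $\|\E[ZX_n(\cdot)]\|_2^2\le\|C_n\|_2\,\E Z^2$. Taking $Z=G_i-X_n(\varphi_i)/\sqrt{\lambda_i}$, we see that $\E[G_iX_n(\cdot)]\to\sqrt{\lambda_i}\,\varphi_i$ in $L^2(\T)$. Hence
\begin{equation}\label{eq:residual}
 \lim_{k\to\infty}\lim_{n\to\infty}\|R_{k,n}\|_2^2=\lim_{k\to\infty}\sum_{i>k}\lambda_i^2=0.
\end{equation}

By Stroock's formula \cite{St}, $\Pi_je^{-\mu_n(u)}$ is $1/j!$ times the multiple Wiener integral of the expected $j$th Malliavin derivative of $e^{-\mu_n(u)}$. This is the symmetric tensor
\[\tau_n=\int_{\T^j}X_n(x_1)\otimes\dots\otimes X_n(x_j)\,dm_n,\qquad m_n=\sum_\pi(-1)^{|\pi|}\,\E\big[e^{-\mu_n(u)}(u\mu_n)^\pi\big].\]
Here $\pi$ runs over the partitions of $\{1,\dots,j\}$. The measure $(u\mu_n)^\pi$ is the image of $(u\mu_n)^{\otimes|\pi|}$ on the subset of $\T^j$ where the coordinates in each block of $\pi$ agree.

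Since $z^{|\pi|-1}e^{-z}\le c_je^{-z/2}$, every one-point marginal of $|m_n|$ is at most a constant times $\alpha_{u/2}\,dx$, where $\alpha_{u/2}$ refers to $\mu_n$. These densities are bounded in $L^4$ by Lemma~\ref{lem:upper}. Therefore
\begin{align*}
 \|\tau_n-P_k^{\otimes j}\tau_n\|^2&\le j\iint R_{k,n}(x_1,y_1)\prod_{i=2}^jC_n(x_i,y_i)\,dm_n(x)\,dm_n(y)\\
 &\le c\Big(\iint|R_{k,n}(x,y)|^{3/2}\alpha_{u/2}(x)\alpha_{u/2}(y)\,dx\,dy\Big)^{2/3}\le c\,\|R_{k,n}\|_2,
\end{align*}
by H\"older's inequality and the $L^p$ bounds on $C_n$. In view of \eqref{eq:residual}, $\Pi_je^{-\mu_n(u)}$ is close to $\Pi_j\E[e^{-\mu_n(u)}\mid G_1,\dots,G_k]$ for large $k$ and all large $n$. The latter variables lie in a finite dimensional space, so they converge strongly to $\Pi_j\E[F_u\mid G_1,\dots,G_k]$. Let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:factor}
If $u,v\ge0$ are bounded and have disjoint closed supports, then $F_{u+v}=F_uF_v$ almost surely.
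\end{lemma}

\begin{proof}
For $0\le s\le1$ put
\[\theta_n(s)=\sum_{j\ge0}s^j\,\E\big[\Pi_je^{-\mu_n(u)}\;\Pi_je^{-\mu_n(v)}\big].\]
By Mehler's formula, $\theta_n(s)$ is the expectation of $e^{-\mu_n(u+v)}$ after the covariance between the two supports has been multiplied by $s$. Between the supports $|C_n|$ is bounded uniformly in $n$. Hence Lemma~\ref{lem:interp} gives $|\theta_n'(s)|\le c$, with $c$ independent of $n$ and $s$. For $s<1$, Lemma~\ref{lem:chaos} shows that $\theta_n(s)\to\sum_js^j\,\E[\Pi_jF_u\,\Pi_jF_v]$. Letting $s\to1$ we obtain
\begin{equation}\label{eq:mean}
 L(u+v)=\lim_n\theta_n(1)=\E[F_uF_v].
\end{equation}
Next, $F_u(X+C\varphi)=F_{ue^{C\varphi}}(X)$. Indeed, by the Cameron--Martin formula and \eqref{eq:Fu}, both sides give $L(ue^{C\varphi+C\varphi'})$ when tested against $\EE(X(\varphi'))$. Applying \eqref{eq:mean} to $ue^{C\varphi}$ and $ve^{C\varphi}$ therefore yields
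\[\E[\EE(X(\varphi))F_uF_v]=L((u+v)e^{C\varphi})=\E[\EE(X(\varphi))F_{u+v}]\]
for all $\varphi$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}(ii)]
Identify $X$ with the sequence $(G_i)$. The pairs $(X,\mu_n)$ are tight. Any limit $(X,\mu)$ satisfies $\E[e^{-\mu(f)}\mid X]=F_f$ for all non-negative $f\in C(\T)$.

Apply Lemma~\ref{lem:factor} to a countable dense family of pairs of continuous functions with disjoint supports. We find that under almost every conditional law given $X$, the restrictions of $\mu$ to disjoint compact sets are independent. By inner regularity the masses of disjoint Borel sets are independent too, so $\mu$ is conditionally a completely random measure. By Kingman's theorem \cite{Ki}, a finite completely random measure is the sum of a deterministic measure and a purely atomic one. Since $\mu$ has no atoms, it is a function of $X$, and $F_f=e^{-\mu(f)}$. By \eqref{eq:Fu} this function depends only on $C$.

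Now $\E[e^{-\mu_n(f)}F_f]\to\E F_f^2$ and $\E e^{-2\mu_n(f)}\to L(2f)=\E F_f^2$. Thus $e^{-\mu_n(f)}\to e^{-\mu(f)}$ in $L^2$, and $\mu_n\to\mu$ in probability. Lemma~\ref{lem:upper} gives $\P[\mu_n(\T)>z]\le c_pz^{-p}$ for all $p<1$, so the convergence holds in $L^p$.

Finally, let $f\ge0$ be continuous and non-zero. Since $C\varphi$ is bounded, \eqref{eq:Fu} gives
\[\E[\EE(X(\varphi))\1_{\{\mu(f)=0\}}]=\lim_{\lambda\to\infty}L(\lambda fe^{C\varphi})=\lim_{\lambda\to\infty}L(\lambda f)=\P[\mu(f)=0].\]
Hence this probability is $0$ or $1$. By Lemma~\ref{lem:lower} and \eqref{eq:polar}, $\E[\mu(f)e^{-\mu(f)}]=\lim_n\int\alpha_f\,dx>0$. So $\mu(f)>0$ almost surely, and $\mu$ has full support.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
We may assume that $h$ is admissible. Put $t=\log(1/\varepsilon)$. The average of $|\ell(x',y')-\ell_t(x,y)|$ over all $x',y'$ within distance $O(\varepsilon)$ of $x,y$ is bounded uniformly. Since $h$ is subadditive and $h(s)\le c(1+s)$, the covariance of $X_\varepsilon$ satisfies \eqref{eq:envelope} with $c(1+h)$ in place of $h$. It converges to $C$ in $L^1$, and $X_\varepsilon(\varphi)\to X(\varphi)$. Apply Theorem~\ref{thm:critical} along any sequence $\varepsilon_n\to0$.
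\end{proof}

\section{Sharpness of the integral test (Proof of Theorem~\ref{thm:sharp})}\label{sec:sharp}

\noindent We add to $X^\star_t$ an independent field that lives on very fine scales, and compare the sum with a cascade that has too many layers.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The integral in \eqref{eq:test} diverges if and only if $\sum_k2^{-k/2}h(2^k)=\infty$. Hence we may replace $h$ by $\min(h(s),\sqrt s)$. Put $h=0$ on the negative axis. For an integer $r\ge1$ let $Z_{r,t}$ be a field independent of $(X^\star_t)$, with covariance
\[H_{r,t}(x,y)=\sum_{r<j\le t}\big(h(j)-h(j-1)\big)\,\kappa(e^j(x-y)).\]
Since $\kappa$ is supported in the unit ball and $\kappa\ge\frac12$ near the origin,
\begin{equation}\label{eq:H}
 0\le H_{r,t}\le h(\ell_t)\1_{\{|x-y|<e^{-r}\}},\qquad H_{r,t}\ge\tfrac12\big(h(\ell_t-c_0)-h(r)\big)
\end{equation}
for a constant $c_0$. Let $\mu_{r,t}$ be the chaos of $X^\star_t+Z_{r,t}$ with respect to $\sqrt t\,dx$.

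Take $t=N\log3$ and $Q_0=[-1,2)^d$. If $y,z\in\T$ lie in the same cube of generation $j\le N$, then $\ell_t(y,z)\ge j\log3-c_1$ for a constant $c_1\ge0$. Define
\[\chi(j)=\Big\lfloor\frac{h(j-c_0-c_1)}{2\sigma^2}\Big\rfloor,\qquad k_i=\min\{j\ge0:j+\chi(j)\ge i\}.\]
Let $\nu$ be the cascade with layers at the generations $k_1,\dots,k_N$. As $0\le\chi(j)\le j$, we have $i/2\le k_i\le i$.

Suppose that $j\le N$ is the last generation, up to $N$, in which $y$ and $z$ share a cube. Then they share at most $j+\chi(j)$ layers. By \eqref{eq:H},
\[\E[Y_N(y)Y_N(z)]\le C^\star_t(y,z)+H_{r,t}(y,z)+K_r,\]
where $K_r$ does not depend on $t$. The minimality of $k_i$ gives
\[i-k_i\ge\chi(k_i-1)\ge\chi(\lceil i/2\rceil-1)=:\chi'(i),\]
and $\sum_i\chi'(i)i^{-3/2}=\infty$. With an independent standard Gaussian $G$, Kahane's inequality and \eqref{eq:cascade} yield
\begin{multline*}
 \E\min\big(1,\EE(\sqrt{K_r}\,G)\,\mu_{r,t}(\T)\big)\le\E\min(1,\sqrt t\,\nu(\T))\\
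 \le e^{-q}+\sqrt t\,\P[\sigma B_i\le q-\chi'(i)\log b\text{ for }1\le i\le N].
\end{multline*}
By Lemma~\ref{lem:rw}, the last term tends to $0$ for every $q$ along a suitable sequence $N\to\infty$. Thus for each fixed $r$ we have $\mu_{r,t}(\T)\to0$ in probability along that sequence.

Choose $t_n\ge n$ with $\E\min(1,\mu_{n,t_n}(\T))\le1/n$, and set $X_n=X^\star_{t_n}+Z_{n,t_n}$, with the fields $Z_{n,t_n}$ mutually independent. The covariance bound in the theorem is \eqref{eq:H}. It also gives $\iint H_{n,t_n}\,dx\,dy\to0$, so that $X_n(\varphi)\to X^\star(\varphi)$ for every test function $\varphi$.
\end{proof}

\begin{remark}
We have only considered deterministic normalizations. For regular $g$ and convolution approximations, the derivative normalization gives the same measure up to a constant \cite{Po1,JSW}. We have not proved this under the hypotheses of Theorem~\ref{thm:critical}.
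\end{remark}

\end{document}
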